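\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem*{unico}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{defnot}[thm]{Definition-Notation}
\newtheorem{rem}[thm]{Remark}
\def\PP{\mathbb P}\def\QQ{\mathbb Q}
\def\O{\mathcal O}\def\A{\mathcal A}\def\E{\mathcal E}\def\F{\mathcal F}
\def\G{\mathcal G}\def\Q{\mathcal Q}\def\T{\mathcal T}
\def\ch{\operatorname{ch}}\def\rk{\operatorname{rk}}

\begin{document}

\title[The degree of extendable minimal varieties]{A Chern number bound for the degree\\ of extendable minimal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety of dimension $n\ge2$ with nef canonical bundle. If $X$ is a hyperplane section of a variety that is not a cone, we prove that $H^n\le\frac43(3c_2-c_1^2)\cdot H^{n-2}$. For surfaces we obtain the sharp inequality $H^2\le 3c_2-c_1^2$, which extends the Fano--Iskovskikh bound from K3 surfaces to all minimal surfaces. The proof uses a further result about surfaces alone: a curve fixed by an involution of a minimal surface of general type has self-intersection at most $\frac14(3c_2-c_1^2)$.
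\end{abstract}

\maketitle

\section{Introduction}

It is a classical problem to decide which complex projective varieties are hyperplane sections of something other than a cone. We first fix the terminology.

\begin{defn}
Let $X\subset\PP^r$ be a smooth irreducible variety. An \textbf{extension} of $X$ is an irreducible variety $W\subset\PP^{r+1}$ of dimension $\dim X+1$ such that $W\cap\PP^r=X$ as schemes. We call $X$ \textbf{extendable} if it has an extension that is not a cone. No condition is imposed on the singularities of $W$, and $X$ need not be linearly normal.
\end{defn}

For curves, a theorem of Hartshorne \cite{H} bounds the degree in topological terms: a curve of genus $g\ge2$ and degree greater than $4g+4$ extends only to surfaces ruled by lines.

For surfaces, the main tool has been Zak's theorem \cite{Z} combined with Gaussian maps; see the survey \cite{Lo}. Knutsen and Lopez \cite{KL} proved surjectivity theorems for Gaussian maps of curves on Enriques surfaces. With Mu\~noz they deduced that an extendable Enriques surface has degree at most $32$, that is, sectional genus at most $17$ \cite{KLM}. Prokhorov obtained the same bound by Mori theory \cite{P2}. He also proved the Fano--Iskovskikh conjecture \cite{P1}, which gives the bound $72$ for K3 surfaces. For surfaces of general type, \cite{KLM} gives nonextendability criteria that require a suitable auxiliary base-point free linear system.

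We give a single bound that holds for every embedding of every variety with nef canonical bundle. It is the defect in the inequality of Bogomolov, Miyaoka and Yau, or in Miyaoka's higher-dimensional version of it \cite{Mi}.

\begin{unico}
Let $X\subset\PP^r$ be a smooth irreducible variety of dimension $n\ge2$ with $K_X$ nef, and let $H$ be its hyperplane bundle. Suppose that $X$ is extendable. Then
\begin{itemize}
\item[(i)] $H^n\le\frac43\,\big(3c_2(X)-K_X^2\big)\cdot H^{n-2}$;
\item[(ii)] if $n=2$, then
\[ H^2\le 3c_2(X)-K_X^2=36\chi(\O_X)-4K_X^2, \]
and the inequality is strict when $X$ is of general type.
\end{itemize}
\end{unico}

Equality holds in (ii) for K3 surfaces of degree $72$. The ratio of the two sides equals $\frac{35}{36}$ for infinitely many families of elliptic surfaces, and $\frac{25}{26}$ for a family of surfaces of general type. The constant in (i) cannot be replaced by $1$ when $n=3$ (Remark \ref{examples}). We do not determine the best constant for $n\ge3$.

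\begin{cor}\label{cor}
\leavevmode
\begin{itemize}
\item[(a)] For fixed $n\ge2$ and $c$, the nondegenerate extendable $n$-folds with $K_X$ nef and $(3c_2-K_X^2)\cdot H^{n-2}\le c$ form a bounded family.
\item[(b)] Let $S$ be an extendable minimal surface of general type, and let $m$ be a positive integer such that $H-mK_S$ is pseudoeffective. Then $(m^2-14)K_S^2<108$ and $m\le10$. The value $m=10$ occurs.
\item[(c)] A minimal surface of general type with $p_g=0$ and $K^2\ge6$ is nonextendable in every embedding.
\end{itemize}
\end{cor}

Part (b) should be compared with the criterion for pluricanonical embeddings in \cite{KLM}. That criterion is sharper in several cases where it applies, but it assumes that $|K_S|$ is base-point free and nonhyperelliptic.

When $K_X$ is numerically trivial the theorem is not new. Part (i) is then a Kawamata--Miyaoka inequality for Fano varieties, of the kind proved by H.~Liu and J.~Liu \cite{LL} and by H.~Liu \cite{Li}. Part (ii) is then a consequence of Prokhorov's theorem, which we quote, and for Enriques surfaces it is weaker than the bound $32$. The new cases are those where $K_X\not\equiv0$.

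The proof has two parts. In Sections \ref{basic} and \ref{tangent} we bound the degree in terms of the positive Harder--Narasimhan slopes of the tangent bundle of a resolution of $W$, and we show that a slope greater than $\frac12$ forces $W$ to be a cone. This gives (i). Here we use Miyaoka's method \cite{Mi} in the Higgs sheaf form of Simpson and Langer \cite{S,L}, together with the idea, found in \cite{LL,Li}, of bounding the slope of a destabilizing foliation. To reach (ii) we must treat separately the threefolds fibered in del Pezzo surfaces or in conics. This is done in Section \ref{threefolds}. The conic case rests on the bound for fixed curves of involutions proved in Section \ref{surfaces}.

\section{Basic results on Chern classes and foliations}\label{basic}

Throughout this section $V$ is a smooth projective variety of dimension $N\ge2$, and $L$ is a nef and big line bundle on $V$.

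\begin{defnot}
For $\QQ$-divisor classes $A,B$ we set $(A,B)=A\cdot B\cdot L^{N-2}$. We call $A$ \textbf{positive} if $(A,A)>0$ and $(A,L)>0$. The \textbf{slope} of a torsion-free sheaf $\E$ is normalized as
\[ \mu(\E)=\frac{(c_1(\E),L)}{\rk\E\cdot L^N}. \]
We write $\mu_1(\E)\ge\mu_2(\E)\ge\cdots$ for the slopes of the Harder--Narasimhan factors of $\E$, each repeated according to its rank, and we set
\[ \theta(\E)=\sum_{\mu_i(\E)>0}\mu_i(\E)^2. \]
\end{defnot}

By the Hodge index theorem, the form $(\ ,\ )$ has exactly one positive eigenvalue. Hence $(A,A)L^N\le(A,L)^2$ for every $A$, and the positive classes form a convex cone. Moreover, if $A$ is positive, $(B,B)\ge0$ and $(B,L)>0$, then
\begin{equation}\label{hodge}
(A,B)>0\quad\text{and}\quad (A,B)^2\ge(A,A)(B,B).
\end{equation}

\subsection{An inequality of Miyaoka type}

We say that a torsion-free sheaf $\E$ \emph{satisfies Bogomolov's inequality} if
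\[ 2\ch_2(\E)\cdot L^{N-2}\le \rk\E\cdot(\xi,\xi),\qquad\text{where }\xi=c_1(\E)/\rk\E. \]
Let $\E$, of rank $s$, be an extension of two such sheaves, with ranks $s',s''$ and classes $\xi',\xi''$. Then
\begin{equation}\label{merge}
s'(\xi',\xi')+s''(\xi'',\xi'')=s(\xi,\xi)+\frac{s's''}{s}(\xi'-\xi'',\xi'-\xi'').
\end{equation}
So $\E$ also satisfies Bogomolov's inequality whenever $(\xi'-\xi'',\xi'-\xi'')\le0$.

A slope semistable torsion-free Higgs sheaf satisfies Bogomolov's inequality \cite{S,L}. The case of nef and big $L$ follows from the ample case in the usual way. A Higgs sheaf that is stable for $L$ remains stable for $L+\varepsilon A$, with $A$ ample and $\varepsilon$ small, because the degrees of its subsheaves against each $A^jL^{N-1-j}$ are integers bounded above. One lets $\varepsilon\to0$, and then applies \eqref{merge} to a Jordan--H\"older filtration.

\begin{prop}\label{chern}
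Let $\G$ be a locally free subsheaf of $\Omega^1_V$, and let $K$ be a divisor class. Suppose that
\begin{equation}\label{hyp}
(K-c_1(\A),K)\ge0\quad\text{and}\quad(K-c_1(\A),L)\ge0
\end{equation}
for every saturated subsheaf $\A\subseteq\G$, including $\A=0$. Then
\[ 2\ch_2(\G)\cdot L^{N-2}\le\tfrac13(K,K)+\theta(\G^*)L^N. \]
\end{prop}

\begin{proof}
Give $\E=\G\oplus\O_V$ the Higgs field that vanishes on $\O_V$ and is the inclusion $\G\to\O_V\otimes\Omega_V^1$ on $\G$. Start from the Harder--Narasimhan filtration of this Higgs sheaf. Whenever two consecutive factors have $(\xi'-\xi'',\xi'-\xi'')\le0$, merge them. The slopes remain strictly decreasing. By \eqref{merge}, the process ends with a filtration
\[ 0=\E_0\subset\E_1\subset\cdots\subset\E_l=\E \]
by saturated Higgs subsheaves with the following properties. The factors, of ranks $s_i$ and classes $\xi_i$, satisfy Bogomolov's inequality, and every $\xi_i-\xi_{i+1}$ is positive. In particular
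\[ 2\ch_2(\G)\cdot L^{N-2}\le\sum_i s_i(\xi_i,\xi_i), \]
and the positive classes among the $\xi_i$ are $\xi_1,\dots,\xi_t$ for some $t\ge0$.

Let $\nu_i$ be the slope of the $i$-th factor. For $i>t$ we have $(\xi_i,\xi_i)\le\min\{\nu_i,0\}^2L^N$. The polygon of our filtration lies below the ordinary Harder--Narasimhan polygon of $\E$, and the function $x\mapsto\min\{x,0\}^2$ is convex. Therefore
\[ \sum_{i>t}s_i(\xi_i,\xi_i)\le\theta(\E^*)L^N=\theta(\G^*)L^N. \]
Since $(K,K)\ge0$, we are done if $t=0$.

Suppose that $t\ge1$. Then $\E_1$ has positive slope, so it is not contained in $\O_V$. Being saturated and invariant under the Higgs field, it contains $\O_V$. Thus $\E_i=\A_i\oplus\O_V$ for $i\ge1$, with $\A_i\ne0$ saturated in $\G$. If $\A_1$ had rank one it would be a line bundle, and Bogomolov's inequality for $\E_1$ would read $4(\xi_1,\xi_1)\le2(\xi_1,\xi_1)$. This is false, whence $s_1\ge3$.

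The class $P=c_1(\A_t)=\sum_{i\le t}s_i\xi_i$ is positive. By \eqref{hodge},
\[ \sum_{i\le t}s_i(\xi_i,\xi_i)\le(\xi_1,P)\le\frac{(P,P)}{s_1}\le\frac{(P,P)}3. \]
Finally, \eqref{hyp} gives $(K,L)\ge(P,L)>0$. Hence $0<(P,K)\le(K,K)$ and
\[ (P,P)(K,K)\le(P,K)^2\le(K,K)^2. \]
So $(P,P)\le(K,K)$, and the proposition follows.
\end{proof}

To check \eqref{hyp} we will use Miyaoka's \emph{generic semipositivity theorem} \cite{Mi} (see also \cite{CP}). It states that, if $X$ is smooth and projective with $K_X$ nef, then the first Chern class of any coherent quotient of $\Omega^1_X$ has nonnegative intersection with any product of $\dim X-1$ nef classes.

\subsection{Slopes of foliations}

Foliations are saturated subsheaves of $T_V$ closed under the Lie bracket. The slope of a foliation does not change if we blow up $V$ and pull back $L$, since exceptional divisors have intersection zero with $L^{N-1}$. We will use this without further mention.

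We need two results of Campana and P\u aun; for the first see also \cite{BM}.

\begin{thm}[\cite{CP}]\label{cp}
\leavevmode
\begin{itemize}
\item[(a)] If $\mu_1(T_V)>0$, then the maximal destabilizing subsheaf of $T_V$ is a foliation with algebraic leaves, and the closure of a general leaf is rationally connected.
\item[(b)] Let $f:V\to B$ be a fibration over a smooth curve, with general fiber $F$. Set $\F=\ker df$ and $R=\sum_{b\in B}\big(f^*b-(f^*b)_{\rm red}\big)$, so that $-c_1(\F)=K_{V/B}-R$. Let $\Delta$ be a $\QQ$-divisor with coefficients in $[0,1]$ and simple normal crossing support, such that $K_F+\Delta_{|F}$ is pseudoeffective. Then $K_{V/B}-R+\Delta$ is pseudoeffective. In particular
\[ c_1(\F)\cdot L^{N-1}\le\Delta\cdot L^{N-1}. \]
\end{itemize}
\end{thm}

For a foliation by rational curves of degree $d\ge2$, positivity results of type (b) bound the slope by $2/d$. We need the following bound, which is twice as strong. For $L=-K$ on a Fano variety, compare \cite[Prop.~3.8]{LL} and \cite[Prop.~3.1]{Li}.

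\begin{lemma}\label{rankone}
Let $\F$ be a foliation of rank one with algebraic leaves, and let $d$ be the $L$-degree of the closure of a general leaf. Then $\mu(\F)\le1/d$.
\end{lemma}

\begin{proof}
By continuity and homogeneity we may assume that $L$ is very ample. Set $a=L^N$.

Let $Z\subset V\times V$ be the closure of the set of pairs of points lying on the same general leaf. It is irreducible, symmetric and of dimension $N+1$. Let $L_1,L_2$ be the two pull-backs of $L$, and set $z_j=L_1^{N+1-j}\cdot L_2^j\cdot Z$. Then $z_1=z_N=da$. The Khovanskii--Teissier inequalities \cite[\S1.6]{Laz} give $z_2^{N-1}\ge z_1^{N-2}z_N$, that is
\begin{equation}\label{kt}
z_2\ge da.
\end{equation}

Let $C$ be the intersection of $N-1$ general members of $|L|$. By Bertini's theorem $\overline\Sigma=Z\cap(C\times V)$ is an irreducible surface, and $L_2^2\cdot\overline\Sigma=z_2$. The curve $C$ avoids the singular locus of $\F$. Hence the leaves through its points sweep out a smooth analytic surface in $C\times V$ along the diagonal copy $C_0$ of $C$, and the normal bundle of $C_0$ in this surface is $\F_{|C}$. (This is the construction used in \cite{BM}.) The analytic surface is a branch of $\overline\Sigma$, so it is an open subset of the normalization of $\overline\Sigma$.

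We therefore get a resolution $\Sigma\to\overline\Sigma$, fibered over $C$, with a section $C_0$ such that $C_0^2=\mu(\F)a$ and $L_2\cdot C_0=a$. The class $L_2-dC_0$ has degree zero on the fibers. By the Hodge index theorem and \eqref{kt},
\[ 0\ge(L_2-dC_0)^2=z_2-2da+d^2\mu(\F)a\ge da\,\big(d\mu(\F)-1\big). \qedhere \]
\end{proof}

\section{The tangent bundle of an extension}\label{tangent}

\begin{defnot}\label{setup}
Let $X\subset\PP^r$ be smooth and irreducible of dimension $n\ge2$, with $K_X$ nef, and let $W$ be an extension of $X$ that is not a cone. Then $W$ is smooth along $X$, so it has finitely many singular points. We denote by $V\to W$ a resolution that is an isomorphism over the smooth locus, and by $L$ the pull-back of $\O_W(1)$. We set $\mu_i=\mu_i(T_V)$ and $\theta=\theta(T_V)$.

The smooth hyperplane sections of $W$ form a connected family, and a very general one has nef canonical bundle \cite[Prop.~1.4.14]{Laz}. The numbers in the main theorem are constant in this family. We may therefore take $X$ to be very general whenever this is convenient.
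\end{defnot}

\begin{lemma}\label{lines}
No birational model of $V$ has a fibration whose general fiber is a curve mapping birationally onto a line of $W$.
\end{lemma}

\begin{proof}
Suppose that there is one. Let $Y$ be a resolution of the closure of the family of these lines in the Grassmannian, and let $\E$ be the tautological quotient bundle of rank two on $Y$. Then $\dim Y=n$ and $\PP\E\to W$ is birational. The strict transform $\ell\subset V$ of a general line of the family is a free rational curve, so $(K_V+L)\cdot\ell<0$.

The variety of pairs formed by a point of $Y$ and a hyperplane containing the corresponding line is irreducible. If it dominated the dual projective space, a very general $X$ would contain a curve $\ell$ as above, and $K_X\cdot\ell<0$. Hence a general hyperplane contains no line of the family, and it gives an exact sequence
\[ 0\longrightarrow\O_Y\longrightarrow\E\longrightarrow M\longrightarrow0 \]
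with $M$ a line bundle. Now $M$ is globally generated and $M^n=\deg W>0$. Since $n\ge2$, Kawamata--Viehweg vanishing gives $H^1(M^{-1})=0$, so the sequence splits. The section of $\PP\E$ given by the quotient $\E\to\O_Y$ is contracted to a point that lies on all the lines. Then $W$ is a cone, a contradiction.
\end{proof}

\begin{prop}\label{key}
We have
\begin{itemize}
\item[(a)] $\big(3c_2(X)-K_X^2\big)\cdot H^{n-2}\ge\frac32(1-\theta)H^n$;
\item[(b)] $\sum_{\mu_i>0}\mu_i\le1$;
\item[(c)] $\mu_1\le\frac12$.
\end{itemize}
\end{prop}

\begin{proof}
We first check \eqref{hyp} for $\G=\Omega^1_V$ and $K=K_V+L$. Let $\A\subseteq\Omega^1_V$ be saturated, with quotient $\Q$, and take $X$ very general. Then $\Q_{|X}$ is torsion-free, so the map from the conormal bundle $\O_X(-H)$ to $\Q_{|X}$ is either injective or zero. Its cokernel $\Q'$ is a quotient of $\Omega^1_X$. The class $K-c_1(\A)=c_1(\Q)+L$ restricts on $X$ to $c_1(\Q')$ in the first case, and to $c_1(\Q')+H$ in the second. Since $K_{|X}=K_X$ and $H$ are nef, generic semipositivity gives \eqref{hyp}.

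Now $2\ch_2(\Omega^1_V)_{|X}=H^2+K_X^2-2c_2(X)$. Proposition \ref{chern} therefore gives
\[ H^n+\big(K_X^2-2c_2(X)\big)\cdot H^{n-2}\le\tfrac13K_X^2\cdot H^{n-2}+\theta H^n, \]
which is (a).

Let $\T\subseteq T_V$ be a term of the Harder--Narasimhan filtration, and let $\A$ be its annihilator. Then $K-c_1(\A)=L-c_1(\T)$, so (b) follows from \eqref{hyp}.

Suppose that $\mu_1>\frac12$. By (b), the maximal destabilizing subsheaf of $T_V$ has rank one. By Theorem \ref{cp}(a) and Lemma \ref{rankone}, its general leaves are algebraic of degree $1$. This contradicts Lemma \ref{lines}.
\end{proof}

\section{Some results on surfaces}\label{surfaces}

We begin with a standard consequence of Mori theory.

\begin{lemma}\label{adj}
Let $C$ be a nef and big divisor on a smooth projective surface $Y$, and let $t>0$. If $K_Y+tC$ is not pseudoeffective, then one of the following holds:
\begin{itemize}
\item[(a)] $Y$ has a fibration with general fiber $\ell\cong\PP^1$ and $C\cdot\ell<2/t$;
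\item[(b)] there is a birational morphism $Y\to\PP^2$ such that the pull-back $\ell$ of a line satisfies $C\cdot\ell<3/t$. In this case $C^2\le(C\cdot\ell)^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $C$ is nef, there is a $K_Y$-negative extremal ray on which $K_Y+tC$ is negative. If it is spanned by a $(-1)$-curve, contract it; the hypotheses hold for the push-forward of $C$. After finitely many steps we reach a $\PP^1$-bundle or $\PP^2$. The last inequality is the Hodge index theorem.
\end{proof}

\begin{prop}\label{inv}
Let $S$ be a minimal surface of general type with an involution $\sigma$, and let $D$ be an irreducible curve, fixed pointwise by $\sigma$, with $D^2>0$. Then
\[ 4D^2<3c_2(S)-K_S^2. \]
\end{prop}

\begin{proof}
Let $\widetilde S\to S$ be the blow-up of the isolated fixed points, and let $\pi:\widetilde S\to Y$ be the quotient by $\sigma$. The surface $Y$ is smooth, and $B=\pi(D)$ is a connected component of the branch curve. We have
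\[ B^2=2D^2,\qquad K_S\cdot D=K_Y\cdot B+D^2. \]

Let $\G$ be the kernel of the map $\Omega^1_S\to\O_D(-D)$ that restricts a form to $D$ and takes its anti-invariant part. In local coordinates with $\sigma(x,y)=(x,-y)$, the sheaf $\G$ is generated by $dx$ and $y\,dy$. Thus $\G=\pi^*\Omega^1_Y$ near $D$. Moreover
\[ c_1(\G)=K_S-D,\qquad 2\ch_2(\G)=K_S^2-2c_2(S)+3D^2. \]
We apply Proposition \ref{chern} with $L=D$ and $K=K_S$. Condition \eqref{hyp} holds by generic semipositivity, and we get
\begin{equation}\label{invineq}
3c_2(S)-K_S^2\ge\tfrac32\big(3-\theta(\G^*)\big)D^2.
\end{equation}
It remains to prove that $\theta(\G^*)<\frac13$.

\begin{claim}\label{fifth}
$D^2\le5K_S\cdot D$.
\end{claim}

We have $(K_S\cdot D)^2\ge K_S^2D^2\ge D^2$, so the claim holds if $D^2\le25$. It also holds if $K_Y+\frac25B$ is pseudoeffective, since then $K_Y\cdot B\ge-\frac45D^2$.

In the remaining case $B^2>50$, which rules out case (b) of Lemma \ref{adj} with $t=\frac25$. So $Y$ has a ruling with $B\cdot\ell\le4$. The image $F$ of $\pi^*\ell$ in $S$ is nef, and $0<D\cdot F\le4$. As $D^2>25$, the Hodge index theorem gives $F^2=0$. Hence $K_S\cdot F$ is even and positive. The class $(D\cdot F)K_S-(K_S\cdot F)D$ is orthogonal to $F$, so its square is at most zero. Expanding the square, we get
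\[ 2D^2\le(K_S\cdot F)D^2\le2(D\cdot F)(K_S\cdot D)\le8K_S\cdot D, \]
and Claim \ref{fifth} is proved.

\begin{claim}\label{twofifths}
$\mu_1(\G^*)\le\frac25$.
\end{claim}

Suppose not. By Claim \ref{fifth} the slope of $\G^*$ is at most $\frac25$, so its maximal destabilizing subsheaf $\T$ is a line bundle. Being unique, $\T$ is $\sigma$-invariant. It therefore defines a foliation $\F$ on $Y$, with $\T=\pi^*\F$ near $D$. Then
\[ c_1(\F)\cdot B=c_1(\T)\cdot D>\tfrac25D^2=\tfrac15B^2. \]
We apply Theorem \ref{cp}(a) and Lemma \ref{rankone} to $(Y,B)$. Note that $\F$ is the maximal destabilizing subsheaf of $T_Y$, because $-K_Y\cdot B\le\frac25B^2$ by Claim \ref{fifth}. We find that the general leaves of $\F$ are rational curves of $B$-degree at most $4$.

Choose a blow-up $Y'\to Y$ on which these leaves are the fibers $\ell$ of a fibration. The surface $S$ is birational to a double cover of $Y'$, and it is not covered by curves of geometric genus at most $1$. So the branch curve in $Y'$ meets a general $\ell$ in at least $6$ points. At most $4$ of these lie on the strict transform of $B$.

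Let $\Delta$ be the sum of the other horizontal components of the branch curve. After further blow-ups we may assume that it is smooth. We have $\Delta\cdot\ell\ge2$. Each component of $\Delta$ maps either to a point of $Y$ or to a curve disjoint from $B$, so $\Delta$ has intersection zero with the pull-back of $B$. Theorem \ref{cp}(b) now gives $c_1(\F)\cdot B\le0$. This contradiction proves Claim \ref{twofifths}.

We conclude that $\theta(\G^*)\le\frac8{25}<\frac13$, and the proposition follows from \eqref{invineq}.
\end{proof}

\section{Threefolds whose hyperplane sections are minimal surfaces}\label{threefolds}

In this section we keep the notation of \ref{setup}, with $n=2$, and we write $S$ for $X$.

\begin{thm}\label{surf}
We have $H^2\le3c_2(S)-K_S^2$, with strict inequality if $S$ is of general type.
\end{thm}

The proof is divided according to the Iitaka dimension $\kappa=\kappa(V,K_V+L)$, which does not change when $V$ is blown up. We use the log minimal model program and log abundance for threefolds \cite{KM,KMM}, in the spirit of \cite{Me}.

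\begin{lemma}\label{mmp}
We have $\kappa\ge0$. If $\kappa=0$, then $K_S\equiv0$.
\end{lemma}

\begin{proof}
Run the minimal model program for the plt pair $(V,S)$. The divisor $S$ moves, so it is not contracted. Let $(V',S')$ be the result. Then $S'$ is normal and big, and $(K_{V'}+S')_{|S'}=K_{S'}+\operatorname{Diff}$ with $\operatorname{Diff}\ge0$.

Suppose that $V'\to Z$ is a Mori fiber space for $K_{V'}+S'$. Since $S$ has nonnegative Kodaira dimension, $S'$ is not covered by curves on which $K_{V'}+S'$ is negative. Hence $S'\to Z$ is generically finite and $\dim Z=2$. A general fiber $\ell\cong\PP^1$ then satisfies $0<S'\cdot\ell<-K_{V'}\cdot\ell=2$. It avoids the locus of codimension at least two where $V'\dashrightarrow V$ is not an isomorphism. So $L\cdot\ell=1$, contradicting Lemma \ref{lines}.

Thus $K_{V'}+S'$ is nef, hence semiample, and $\kappa\ge0$. If $\kappa=0$, then $K_{S'}+\operatorname{Diff}\sim_\QQ0$. So $S$ has Kodaira dimension zero and $K_S\equiv0$.
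\end{proof}

\subsection{The case $\kappa=0$}

Here we quote Prokhorov's theorem \cite{P1}: a Fano threefold with canonical Gorenstein singularities has $(-K)^3\le72$.

\begin{prop}\label{k0}
If $\kappa=0$, then $S$ is a K3 or an Enriques surface, and $H^2\le3c_2(S)$.
\end{prop}

\begin{proof}
Write $K_V+L\sim_\QQ E\ge0$. By Lemma \ref{mmp} we have $E\cdot L^2=K_S\cdot H=0$, so $E$ is exceptional over the normalization $\overline W$ of $W$. Hence $K_{\overline W}\sim_\QQ-S$ and $\overline W$ has canonical singularities. Kawamata--Viehweg vanishing on $\overline W$ gives $H^1(\O_S)=0$, so $S$ is a K3 or an Enriques surface.

Let $m$ be the order of $K_{\overline W}+S$ in the class group. The associated cyclic cover is \'etale in codimension one, and is a Fano threefold with canonical Gorenstein singularities of degree $mH^2$. So $mH^2\le72$. For an Enriques surface $m\ge2$, since $K_S\not\sim0$.
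\end{proof}

\subsection{The case $\kappa=1$}

Let $F_0$ be a del Pezzo surface with Du Val singularities. A divisor of \emph{$m$-basis type} on $F_0$ is a $\QQ$-divisor $\frac1{mr_m}\sum_j\operatorname{div}(s_j)$, where $s_1,\dots,s_{r_m}$ is a basis of $H^0(-mK_{F_0})$. The infimum of the log canonical thresholds of these divisors converges, as $m\to\infty$, to the invariant $\delta(F_0)$ of Fujita and Odaka \cite{FO,BJ}. We need the estimate
\begin{equation}\label{delta}
\delta(F_0)\ge\frac d{12}\qquad\text{if } d=K_{F_0}^2\ge3.
\end{equation}
For $d=4,5,6,7,8,9$, the smallest values of $\delta$ are $\frac38,\frac37,\frac12,\frac{21}{31},\frac34,1$ respectively, by the tables in the introduction of \cite{D}. For $d=3$ we have $\delta\ge\frac32\alpha$ by \cite{BJ}, and Tian's invariant $\alpha$ is at least $\frac16$ by \cite{Ch}.

The idea of choosing basis type divisors adapted to a Harder--Narasimhan filtration, used below, comes from \cite{CoP}.

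\begin{prop}\label{k1}
If $\kappa=1$, then $S$ is an elliptic surface and $H^2\le36\chi(\O_S)=3c_2(S)$.
\end{prop}

\begin{proof}
After blowing up $V$, we may assume that the Iitaka fibration of $K_V+L$ is a morphism $f:V\to B$. We take $S$ very general and let $\widetilde S\in|L|$ be its inverse image. We use $\F$ and $R$ as in Theorem \ref{cp}(b).

On a very general fiber $F$, the divisor $K_F+L_{|F}$ has Iitaka dimension zero. After contracting the $(-1)$-curves of $L$-degree zero it becomes nef, hence semiample by the base-point free theorem, hence numerically trivial. So there is a birational morphism $\psi:F\to F_0$ onto a del Pezzo surface with Du Val singularities, with $L_{|F}=-\psi^*K_{F_0}$. Set $d=K_{F_0}^2=L^2\cdot F$.

The curve $\widetilde S\cap F$ has genus one and maps birationally onto a curve of degree $d$, so $d\ge3$. It has degree zero against $K_{\widetilde S}$. Since $K_S$ is nef, it does not meet the exceptional curves of $\widetilde S\to S$. Thus $f$ induces an elliptic fibration $S\to B$.

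\begin{claim}\label{cbf}
$\big(L-c_1(\F)\big)\cdot L^2\le d\,\chi(\O_S)$.
\end{claim}

Let $m_i$ be the multiplicities of the multiple fibers of $S\to B$. By adjunction and Kodaira's canonical bundle formula,
\[ \big(L-c_1(\F)\big)\cdot L^2=K_{S/B}\cdot H-R\cdot L^2=d\,\chi(\O_S)+d\sum_i\Big(1-\frac1{m_i}\Big)-R\cdot L^2. \]
Consider the open set where $f$ is smooth and $V\to W$ is an isomorphism. It is three conditions for a hyperplane to be tangent to the fiber of $f$ at a given point of this set. So a general hyperplane is tangent to the fibers at only finitely many such points. Consequently, each multiple component of a fiber of $S\to B$ is cut out, generically transversally, by a component of $R$, and the two have the same multiplicity in their fibers. Hence $R\cdot L^2\ge d\sum(1-1/m_i)$, and the claim is proved.

Next we construct a boundary. Since $L$ is nef, $h^i(mL)=O(m^2)$ for $i>0$. The bundle $\E_m=f_*\O_V(mL)$ therefore satisfies
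\[ r_m:=\rk\E_m=\tfrac12dm^2+O(m),\qquad\deg\E_m\ge\tfrac16H^2m^3+O(m^2). \]
A bundle on $B$ whose Harder--Narasimhan factors all have degree at least $2g(B)$ times their rank is globally generated. We apply this to suitable twists of the terms of the Harder--Narasimhan filtration of $\E_m$. We obtain $r_m$ invertible subsheaves of $\E_m$ that span it generically, and whose degrees $k_j$ satisfy
\[ \sum_jk_j\ge\deg\E_m-(2g(B)+1)r_m. \]
They give effective divisors $D_j\equiv mL-k_jF$ on $V$. Set
\[ \Delta_m=\frac1{mr_m}\sum_jD_j\equiv L-\lambda_mF,\qquad\text{so that}\quad\liminf_{m\to\infty}\lambda_m\ge\frac{H^2}{3d}. \]
For each $m$ fix a log resolution of $(V,\Delta_m)$, and take $F$ very general with respect to all these choices. Then ${\Delta_m}_{|F}=\psi^*\Gamma_m$, where $\Gamma_m$ is of $m$-basis type on $F_0$.

Fix a rational number $0<\varepsilon<d/12$, and note that $\varepsilon<1$. By \eqref{delta}, the pair $(F_0,\varepsilon\Gamma_m)$ is log canonical for $m\gg0$. For such an $m$, pass to the chosen log resolution, keeping the same notation for fibers and for pull-backs. Let $\Delta'$ be obtained from $\varepsilon\Delta_m$ by lowering to $1$ every coefficient greater than $1$.

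The divisor $E=K_F-\psi^*K_{F_0}$ is effective, and log canonicity says that the coefficients of $\varepsilon{\Delta_m}_{|F}-E$ are at most $1$. Hence $\Delta'_{|F}\ge\varepsilon{\Delta_m}_{|F}-E$. Since $K_F+L_{|F}\sim E$, it follows that
\[ K_F+\Delta'_{|F}+(1-\varepsilon)L_{|F} \]
is pseudoeffective. We apply Theorem \ref{cp}(b) to the sum of $\Delta'$ and $1-\varepsilon$ times a general member of $|L|$. This gives
\[ c_1(\F)\cdot L^2\le\big(\varepsilon\Delta_m+(1-\varepsilon)L\big)\cdot L^2=L^3-\varepsilon\lambda_md. \]
By Claim \ref{cbf} we get $\varepsilon\lambda_m\le\chi(\O_S)$. Letting $m\to\infty$ and then $\varepsilon\to d/12$, we obtain $H^2\le36\chi(\O_S)$.
\end{proof}

\subsection{The case $\kappa=2$}

\begin{prop}\label{k2}
If $\kappa=2$, then $H^2<3c_2(S)-K_S^2$.
\end{prop}

\begin{proof}
A general fiber $\ell$ of the Iitaka fibration satisfies $2g(\ell)-2+L\cdot\ell=0$, so it maps isomorphically onto a conic in $W$. The surface $S$ dominates the base of the fibration with degree two. Hence $K_S=(K_V+L)_{|S}$ is big, and exchanging the two points on a conic defines a birational involution $\sigma$ of $S$. It is biregular, since $S$ is minimal. Let $D_0$ be the union of its fixed curves.

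\begin{claim}\label{conic}
$(H+\sigma^*H)\cdot\Gamma\le4D_0\cdot\Gamma$ for every nef class $\Gamma$ on $S$.
\end{claim}

We may assume that $\Gamma$ is a general member of a very ample linear system. In particular it avoids the isolated fixed points and meets $D_0$ transversally.

The closure of the family of conics in the Chow variety is a surface. The components of its members are smooth conics, forming a family of dimension two, and lines, forming a family of dimension at most one. A general hyperplane contains none of these curves, so we may assume that $S$ contains none.

Let $\Sigma$ be the normalization of the surface in $\Gamma\times W$ swept out by the conics through the general points of $\Gamma$. Let $p:\Sigma\to\Gamma$ and $q:\Sigma\to W$ be the projections. Then $p$ has two sections $\Gamma_1$ and $\Gamma_2$, given by $x\mapsto(x,x)$ and $x\mapsto(x,\sigma x)$. No component of a fiber of $p$ maps into $S$, so
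\[ q^*S=\Gamma_1+\Gamma_2. \]
We use Mumford's intersection theory on the normal surface $\Sigma$. The class $\Gamma_1-\Gamma_2$ has degree zero on the fibers of $p$, so its square is at most zero. Hence
\[ (H+\sigma^*H)\cdot\Gamma=(\Gamma_1+\Gamma_2)^2\le4\,\Gamma_1\cdot\Gamma_2. \]

The two sections can meet only over a point $x\in\Gamma\cap D_0$. Choose a local function $u$ on $W$ at $x$ whose restriction to $S$ is an anti-invariant equation of $D_0$. The function $u\circ q-u\circ\sigma\circ p$ vanishes on $\Gamma_2$, and its restriction to $\Gamma_1$ has a simple zero over $x$. Local intersection numbers of effective divisors without common components are nonnegative. So the local intersection number of $\Gamma_1$ and $\Gamma_2$ over $x$ is at most $1$. Thus $\Gamma_1\cdot\Gamma_2\le D_0\cdot\Gamma$, and the claim is proved.

By the claim, $4D_0-H-\sigma^*H$ is pseudoeffective, so $D_0$ is big. Its components are disjoint, so one of them, say $D$, has $D^2>0$. Taking $\Gamma=D$ and using the Hodge index theorem, we get
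\[ 2\sqrt{H^2D^2}\le2H\cdot D\le4D^2. \]
Hence $H^2\le4D^2$, and we conclude by Proposition \ref{inv}.
\end{proof}

\subsection{The case $\kappa=3$}

\begin{prop}\label{k3}
If $\kappa=3$, then $H^2<3c_2(S)-K_S^2$.
\end{prop}

\begin{proof}
By Proposition \ref{key}(a), it is enough to prove that $\theta<\frac13$. The surface $S$ is of general type, so $(K_S\cdot H)^2\ge K_S^2H^2\ge H^2$. Therefore
\begin{equation}\label{sum}
\mu_1+\mu_2+\mu_3=1-\frac{K_S\cdot H}{H^2}\le1-\frac1{\sqrt{H^2}}.
\end{equation}
If $\mu_1\le\frac13$, then $\mu_3<\frac13$ and $\theta<\frac13$.

Assume that $\mu_1>\frac13$, and let $\F\subset T_V$ be the maximal destabilizing subsheaf. It has rank at most two by \eqref{sum}. By Theorem \ref{cp}(a), after blowing up $V$ it is the foliation defined by a fibration $f:V\to B$ with rationally connected general fiber $F$. Since $K_V+L$ is big, so is $K_F+L_{|F}$.

If $F$ were a curve we would have $L\cdot F\ge3$, contradicting Lemma \ref{rankone}. So $F$ is a surface and $\mu_1=\mu_2$.

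We apply Lemma \ref{adj} to $L_{|F}$. As $K_F+L_{|F}$ is big, the curve $\ell$ of that lemma satisfies $L\cdot\ell\ge3$ in case (a), and $L\cdot\ell\ge4$ in case (b). Hence $K_F+\frac34L_{|F}$ is pseudoeffective. Theorem \ref{cp}(b), applied to $\frac34$ of a general member of $|L|$, gives
\[ \tfrac13<\mu_1\le\tfrac38. \]
On the other hand $K_F+\frac23L_{|F}$ is not pseudoeffective, since otherwise the same theorem would give $\mu_1\le\frac13$. So case (b) of Lemma \ref{adj} holds with $L\cdot\ell=4$, and $L^2\cdot F\le16$. It follows that
\[ \mu_3H^2=\big(-K_V-c_1(\F)\big)\cdot L^2=(-f^*K_B-R)\cdot L^2\le32. \]

If $H^2\ge144$, then $\mu_3\le\frac29$ and $\theta\le\frac9{32}+\frac4{81}<\frac13$.

If $H^2<144$, then \eqref{sum} gives $\mu_3\le\frac{11}{12}-2\mu_1$, whence
\[ \theta\le2\mu_1^2+\big(\tfrac{11}{12}-2\mu_1\big)^2. \]
The right-hand side is convex in $\mu_1$. Its values at $\mu_1=\frac13$ and $\mu_1=\frac38$ are $\frac{41}{144}$ and $\frac{89}{288}$, and both are less than $\frac13$.
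\end{proof}

\begin{proof}[Proof of Theorem \ref{surf}]
By Lemma \ref{mmp} we have $0\le\kappa\le3$. The four cases are Propositions \ref{k0}, \ref{k1}, \ref{k2} and \ref{k3}. In the first two, $K_S^2=0$ and $S$ is not of general type.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of the theorem]
By Proposition \ref{key}(b) and (c) we have $\theta\le\frac12\sum_{\mu_i>0}\mu_i\le\frac12$. Proposition \ref{key}(a) then gives (i). Part (ii) is Theorem \ref{surf} together with Noether's formula.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In (a), the theorem bounds the degree, and hence also the embedding dimension $r\le H^n+n-1$. Boundedness follows from the theory of Chow varieties.

In (b) we have $H^2\ge mK_S\cdot H\ge m^2K_S^2$, because $H$ and $K_S$ are nef. The theorem and Noether's inequality $2\chi(\O_S)\le K_S^2+6$ give
\[ (m^2+4)K_S^2<36\chi(\O_S)\le18K_S^2+108. \]
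If $K_S^2\ge2$, then $m^2<68$. If $K_S^2=1$, then $\chi(\O_S)\le3$ and $m^2<104$. For the case $m=10$ see Remark \ref{examples}(b).

In (c) we have $\chi(\O_S)=1$, so an extendable embedding has $H^2\le11$. The double point formula for a general projection to $\PP^4$ gives
\[ H^2(H^2-10)\ge5K_S\cdot H+2K_S^2-12\ge5\sqrt{6H^2}, \]
which is impossible for $1\le H^2\le11$.
\end{proof}

\begin{rem}\label{examples}
The following examples show how far the bounds can be improved. In each of them $W$ is rational, so it is not a cone over $X$.

(a) The anticanonical embedding of $\PP(1,1,1,3)$ has smooth K3 hyperplane sections, with $H^2=72=3c_2-K^2$.

(b) Embed $\PP(1,1,2,5)$ by $\O(10)$. A general hyperplane section is a smooth minimal surface with $K^2=1$, $\chi=3$ and $H=10K$. Here $H^2=100$ and $3c_2-K^2=104$.

(c) Let $Y=\PP^{n-1}$, let $M$ be an ample line bundle on $Y$ with $K_Y+M$ nef, and let $X\subset\PP(\O_Y\oplus M^{-2}\oplus M^{-3})$ be a general Weierstrass fibration, with zero section $Z$. The normal bundle of $X$ is $9Z+6M$. Blow up the ambient variety four times, each time along the copy of $Z$ in the strict transform of $X$. The normal bundle becomes $H=5Z+6M$. It is very ample, because it is relatively very ample and its direct image on $Y$ is $M^6\oplus M^4\oplus M^3\oplus M^2\oplus M$. The blown-up variety has $H^1(\O)=0$, so $|X|$ maps it birationally onto an extension of $X\subset\PP H^0(H)$.

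For $n=2$ and $M=\O(\chi)$, with any $\chi\ge2$, we get $H^2=35\chi$ and $3c_2-K^2=36\chi$. For $n=3$ and $M=\O(3)$, we have $K_X=0$ and $c_2(X)=12Z\cdot M+11M^2+c_2(Y)$. This gives
\[ H^3=1935>1854=3c_2(X)\cdot H, \]
so the constant $1$ of part (ii) fails for threefolds.
\end{rem}

\end{document}
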